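\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{obs}[lemma]{Observation}

\title[Arcs and coordinate neighborhoods]{Arcs with and without coordinate
neighborhoods in complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the critical regularity for an arc in a complex manifold to have a
neighborhood biholomorphic to an open set in Euclidean space. Every compact set
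of zero two-dimensional Hausdorff measure has such a neighborhood. On the other
hand, the projective plane contains an arc, H\"older continuous of every order
less than $\frac12$, near which all holomorphic functions are constant and all
meromorphic functions are rational. More generally, in any complex manifold of
dimension at least two, analytic continuation along a suitable arc forces
continuation to a prescribed compact part of the universal cover.
\end{abstract}
\maketitle

\section{Introduction}

Let $\m$ be a complex manifold of dimension $n\geq2$, and let
$\alpha:[0,1]\to\m$ be an arc, that is, a continuous injective map. Must $\alpha$
have a \emph{coordinate neighborhood}, one that is biholomorphic to an open
subset of $\cx^n$? The two main sections of this paper, which can be read in
either order, show that the answer depends on the size of the arc, and that it
changes at Hausdorff dimension two.

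For embedded real analytic arcs the answer is affirmative by a theorem of Royden
\cite{royden}. Chakrabarti \cite{chak}, who asked which arcs have coordinate
neighborhoods, proved the same for embedded $\mathcal C^2$ arcs. He also treated
$\mathcal C^1$ arcs, and arcs of class $\mathcal C^3$ off a finite set, assuming
that some holomorphic submersion maps the arc onto an embedded $\mathcal C^1$ arc
in $\cx$. These results led him to a Mergelyan theorem for maps into manifolds.
For an arbitrary arc he showed that there is a strictly plurisubharmonic
function in a neighborhood. Later work on approximation (see \cite{forst,ffw})
uses a theorem of Poletsky \cite{poletsky}, by which the \emph{graph} of any arc
has Stein neighborhoods in $\cx\times\m$. This gives no information on the
neighborhoods of the arc in $\m$.

In Section~\ref{without} we show that those neighborhoods can be as far from
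Euclidean as $\m$ itself. Every path can be approximated by an arc such that
whatever continues analytically along the arc also continues along the path
(Theorem~\ref{domination}). Applying this to space-filling paths, we obtain arcs
which force continuation to any given relatively compact domain in the universal
cover of $\m$ (Theorem~\ref{extension}). It follows that every compact $\m$
contains an arc with no Stein neighborhood, and that $\cx^2$ contains an arc
which is not holomorphically convex in the sense of Harvey and Wells \cite{hw}.

Section~\ref{with} goes in the opposite direction. We prove that every compact
set whose two-dimensional Hausdorff measure $\hd^2$ vanishes has a coordinate
neighborhood (Theorem~\ref{small}). This covers all the arcs treated in
\cite{royden,chak}, without the auxiliary submersion, and also all rectifiable
arcs. Together the two sections give the following.

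\smallskip
{\em Let $n\geq2$. An arc in a complex $n$-manifold which is H\"older continuous of
some order greater than $\frac12$, or has Hausdorff dimension less than $2$, has a
coordinate neighborhood and a basis of Stein neighborhoods. There is an arc in
$\pr^n$ which is H\"older continuous of every order less than $\frac12$, has
Hausdorff dimension $2$, and has neither a coordinate neighborhood nor a Stein
neighborhood.}

\smallskip
The borderline case of $\frac12$-H\"older arcs, or of arcs with
$0<\hd^2<\infty$, is not settled here.

Arcs and Cantor sets with nontrivial polynomial hulls go back to Wermer
\cite{wermer} and Rudin \cite{rudin}. For large hulls of small sets see
\cite{joricke,stout}, and for an arc of finite $\hd^2$ measure that is not
rationally convex see \cite{bg}. Those results concern globally defined
functions, and such hulls do not obstruct coordinate neighborhoods. Indeed any
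Cantor set has one, since it splits into small pieces. We do not know of an
earlier example of an arc without a coordinate neighborhood. Besides the
continuity principle, Section~\ref{without} uses the category method familiar
from the embedding theorems of dimension theory \cite{hurewicz}.
Section~\ref{with} adapts the interlaced partitions of \cite[\S3]{chak}, the
shears of Anders\'en--Lempert \cite{al} and Forstneri\v c--Rosay \cite{fr}, and the
classical device of pushing a small set towards a skeleton.

\section{Analytic continuation along arcs}\label{without}

From now on $\m$ is a connected complex manifold of dimension $n\geq2$ with a
Riemannian metric. A \emph{coordinate ball} is an open subset of $\m$
identified biholomorphically with a ball in $\cx^n$. A \emph{path} is a
continuous map of a compact interval.

A \emph{spread} over $\m$ is a Hausdorff space $X$ with a local homeomorphism
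$p:X\to\m$. A \emph{lift} of a map $g$ into $\m$ is a continuous $\tilde g$ with
$p\circ\tilde g=g$, and a \emph{section} over $K\subset\m$ is a lift of the
inclusion of $K$. We constantly use the fact that two lifts defined on a
connected space coincide if they agree at one point.

A spread is \emph{locally Stein} if, for each coordinate ball $O$, the
components of $p^{-1}(O)$ are Stein. Here are the examples we need:
\begin{itemize}
\item a Stein open subset of $\m$, or the complement of a complex hypersurface;
\item the space of germs of holomorphic sections of a holomorphic vector bundle;
\item the space of germs of meromorphic functions.
\end{itemize}
For the last two, the property is the classical pseudoconvexity of domains of
existence combined with Oka's theorem (see \cite[Chapters 2 and 3]{jp}). In these
two cases a lift of a path is an analytic continuation along it.

\begin{definition}{\rm
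A path $\lambda$ \emph{dominates} a path $\gamma$ with the same initial and
terminal points if, for every lift of $\lambda$ to a locally Stein spread, there
is a lift of $\gamma$ with the same initial and terminal values.

A path $\lambda$ \emph{controls} a connected set $K$ containing its end points
if, for every lift of $\lambda$ to a locally Stein spread, there is a section over
$K$ passing through the initial and terminal values of the lift.}
\end{definition}

The results of this section are the following.

\begin{theorem}\label{domination}
Let $\gamma:[0,1]\to\m$ be a path with distinct end points. Then $\gamma$ is a
uniform limit of arcs which dominate $\gamma$ and are H\"older continuous of every
order less than $\frac1n$.
\end{theorem}

\begin{theorem}\label{extension}
Let $\pi:\widetilde\m\to\m$ be the universal covering, let $G$ be a relatively
compact domain in $\widetilde\m$, and let $o\in G$. There is an arc $\alpha$ in
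$\m$, starting at $\pi(o)$ and H\"older continuous of every order less than
$\frac1n$, with the following property. For every lift $\tilde\alpha$ of $\alpha$
to a locally Stein spread, there is a lift of $\pi|_G$ whose value at $o$ is
$\tilde\alpha(0)$.
\end{theorem}

In particular, if $f$ is holomorphic or meromorphic near $\alpha$, then the germ
of $f\circ\pi$ at $o$ extends to all of $G$.

\begin{cor}\label{consequences}
\begin{enumerate}
\item[(a)] If $\m$ is compact and simply connected, it contains an arc $\alpha$ such
that every meromorphic function near $\alpha$, and every holomorphic section near
$\alpha$ of a holomorphic vector bundle on $\m$, agrees near $\alpha$ with a global
one. In particular, holomorphic functions on connected neighborhoods of $\alpha$
are constant.
\item[(b)] If $\m$ is compact, it contains an arc which has no Stein neighborhood
and meets every complex hypersurface.
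\item[(c)] For each $R>1$ there is an arc in the ball $\{\abs z<R\}\subset\cx^n$,
starting at $0$, such that the germ at $0$ of every function holomorphic near
the arc extends to the unit ball. This arc is not holomorphically convex.
\item[(d)] Every arc in $\m$ has a neighborhood that immerses holomorphically in
$\cx^n$ if and only if every relatively compact domain in $\widetilde\m$ immerses
holomorphically in $\cx^n$.
\item[(e)] $\pr^n$ contains an arc, H\"older continuous of every order less than
$\frac12$, with no coordinate neighborhood and no Stein neighborhood.
\end{enumerate}
\end{cor}

The proof begins with the remark that Hilbert's curve controls the cube it
fills. To pass from such curves to arcs, we must be able to control the same
region by two \emph{disjoint} paths. One of them will run in the $n$-skeleton of
a cubical grid, and the other in the complement of that skeleton.

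\subsection{Continuation along Hilbert's curve}

We first record some formal properties.

\begin{obs}\label{formal}
\begin{enumerate}
\item[(a)] Domination is transitive and is preserved by concatenation. If
$\lambda$ controls $K$, then so does any path dominating $\lambda$, and so does any
path obtained by attaching paths in $K$ to the ends of $\lambda$.
\item[(b)] If loops $\lambda_1,\lambda_2$ with the same base point control compact
sets $K_1,K_2$, and $K_1\cap K_2$ is connected, then $\lambda_1\lambda_2$ controls
$K_1\cup K_2$.
\item[(c)] Let $\gamma$ be a path on $[t_0,t_\nu]$, where $t_0<\dots<t_\nu$, with
$\gamma([t_{j-1},t_j])\subset K_j$. Let $\lambda_j$ be a path from $a_{j-1}$ to $a_j$
that controls $K_j$, where $a_0=\gamma(t_0)$ and $a_\nu=\gamma(t_\nu)$. If $a_j$ and
$\gamma(t_j)$ lie in the same component of $K_j\cap K_{j+1}$ for $0<j<\nu$, then
$\lambda_1\cdots\lambda_\nu$ dominates $\gamma$.
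\item[(d)] A uniform limit of paths dominating $\gamma$ dominates $\gamma$.
\end{enumerate}
\end{obs}
\begin{proof}
Parts (a) and (b) follow from the uniqueness of lifts. In (c), a lift of
$\lambda_1\cdots\lambda_\nu$ provides sections $\sigma_j$ over $K_j$ with
$\sigma_j=\sigma_{j+1}$ at $a_j$, and hence at $\gamma(t_j)$. The paths
$\sigma_j\circ\gamma$ therefore fit together to the required lift.

For (d), let $\lambda_k\to\lambda$ and let $\tilde\lambda$ be a lift of $\lambda$.
Subdivide the parameter interval so that $\tilde\lambda([t_{j-1},t_j])$ lies in an
open set $X_j$ on which $p$ is injective. For large $k$ we have
$\lambda_k([t_{j-1},t_j])\subset p(X_j)$ and $\lambda_k(t_j)\in p(X_j\cap X_{j+1})$.
So $\lambda_k$ has a lift with the same end values as $\tilde\lambda$.
\end{proof}

\begin{lemma}\label{hilbert}
Let $Q\subset\rl^m$ be a closed box and $y\in Q$. There is a loop $\lambda$ in $Q$,
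based at $y$ and H\"older continuous of order $\frac1m$, with the following
property. For any continuous $g:Q\to\m$ and any spread over $\m$, each lift of
$g\circ\lambda$ has the form $\tilde g\circ\lambda$, where $\tilde g$ is a lift of $g$.
\end{lemma}
\begin{proof}
We may take $Q=[0,1]^m$. Let $H:[0,1]\to Q$ be Hilbert's curve (see \cite{butz}
for general $m$). For each $k$, it maps the $2^{mk}$ intervals of the uniform
partition of $[0,1]$ onto the $2^{mk}$ closed dyadic cubes of side $2^{-k}$. It is
H\"older continuous of order $\frac1m$. It suffices to prove the lifting property
for $H$, since we can then join the ends of $H$ to $y$ by segments.

Let $\tilde\gamma$ be a lift of $g\circ H$. Call an interval $I$ of one of these
partitions \emph{good} if $g$ has a lift $g_I$ on the cube $H(I)$ with
$\tilde\gamma=g_I\circ H$ on $I$. For large $k$ all the intervals are good, because
$\tilde\gamma(I)$ then lies in an open set on which $p$ is injective.

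Suppose that the consecutive intervals $I_1,\dots,I_{2^m}$ into which $I$ is
divided are good. The lifts $g_{I_j}$ and $g_{I_{j+1}}$ agree at the image under
$H$ of the common end point of $I_j$ and $I_{j+1}$. Hence they agree on the convex
set $H(I_j)\cap H(I_{j+1})$, which contains the center of $H(I)$. So all the
$g_{I_j}$ take the same value at the center, and any two of them agree on the
intersection of their domains. Thus $I$ is good. By descending induction,
$[0,1]$ is good.
\end{proof}

In the next two subsections we work in $\cx^n$. For a point $\xi$ of a spread
over $\cx^n$, let $d(\xi)$ be the supremum of the radii of the balls centered at
$p(\xi)$ over which there is a section through $\xi$. By Oka's theorem (see
\cite[Chapter 2]{jp}), the spread is locally Stein if and only if its components
are Stein, and this holds if and only if $-\log d$ is plurisubharmonic.

In particular, the part of a locally Stein spread over $\m$ that lies above a
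coordinate ball is a locally Stein spread over $\cx^n$. Therefore, for paths in a
coordinate ball, domination in $\cx^n$ implies domination in $\m$. Note also that
domination and control are invariant under automorphisms of $\cx^n$.

We need the continuity principle in the following form.

\begin{lemma}\label{continuity}
Let $C\subset\cx^n$ be a compact convex polytope and $T$ its projection along a
complex line. For $t\in T$, let $C_t$ be the slice of $C$ above $t$, and $bC_t$ the
boundary of $C_t$ in the complex line above $t$. Let $S\subset C$ be a compact set
such that each $S\cap C_t$ equals $bC_t$ or $C_t$, the latter for at least one $t$.
Then every section over $S$ of a locally Stein spread extends to a section over
$C$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a section over $S$, and choose $\delta>0$ with
$d\circ\sigma\geq\delta$. Call $t$ \emph{good} if $\sigma|_{S\cap C_t}$ extends to a
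section $\sigma_t$ over $C_t$. In that case $d\circ\sigma_t\geq\delta$ by the maximum
principle. Hence $\sigma_t$ extends to a section $\hat\sigma_t$ over the
$\delta$-neighborhood of $C_t$. Indeed, the section over $B(x,\delta)$ through
$\sigma_t(x)$ agrees with $\sigma_t$ on the convex set $B(x,\delta)\cap C_t$, and two
such balls that meet both contain the midpoint of their centers.

By compactness there is an $\eta\in(0,\delta)$ such that, for $x,y\in S$ with
$\abs{x-y}<\eta$, the section over $B(x,\delta)$ through $\sigma(x)$ passes through
$\sigma(y)$. Since $C$ is a polytope, $C_t$ and $bC_t$ depend continuously on
$t\in T$ in the Hausdorff metric. So there is an $\eta'>0$ such that, if
$\abs{s-t}<\eta'$, then $C_s$ lies in the $\delta$-neighborhood of $C_t$, and some
point $y\in bC_s$ is at distance less than $\eta$ from $bC_t$.

If moreover $t$ is good, then $\hat\sigma_t$ agrees with $\sigma$ at $y$, and hence on
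the connected set $S\cap C_s$. So $s$ is good, with
$\sigma_s=\hat\sigma_t|_{C_s}$. As $T$ is convex and contains a good point, all its
points are good. The last formula shows that the $\sigma_t$ form a continuous
section.
\end{proof}

\subsection{Dominating arcs, Step 1: Paths in a skeleton}

Fix a basis of $\cx^n$ over $\rl$ in which no two vectors are proportional over
$\cx$. Let $\norm\cdot$ be the maximum norm in the corresponding $2n$ real
coordinates, and $\Lambda$ the lattice of points with integer coordinates. The
$k$-skeleton $Z_k$ of the unit cubical grid consists of the points with at least
$2n-k$ integer coordinates. We put
\[ Z=Z_n,\qquad P=\{x\colon\norm x\leq3\}. \]

\begin{lemma}\label{skeleton}
$P$ is controlled by a loop in $Z$ which is based at $0$ and is H\"older continuous
of order $\frac1n$.
\end{lemma}
\begin{proof}
Call a connected finite union $K$ of closed cells of the grid \emph{good} if it
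is controlled by a $\frac1n$-H\"older loop in $Z$ based at a vertex of $K$. The base
point can be moved along edges to any other vertex of $K$. So by
Observation~\ref{formal}(b), the union of two good sets with nonempty connected
intersection is good.

The $n$-cells are good by Lemma~\ref{hilbert}. Let $F$ be a cell of dimension
$k>n$, so that $k\geq3$, and assume that its facets are good. Identify $F$ with
$[0,1]^k$, let $F_j^i=F\cap\{x_j=i\}$, and list the facets in the order
$F_1^0,\dots,F_k^0,F_1^1,\dots,F_k^1$. Each facet after the first meets the union
of its predecessors in a nonempty connected set. For $F_j^0$, this set is a union
of faces containing the origin. For $F_j^1$, it consists of the faces
$F_j^1\cap F_i^0$ with $i\neq j$, which have a common vertex, and of some faces
$F_j^1\cap F_i^1$, each of which meets one of the former because $k\geq3$. Hence
the relative boundary $\partial F$ is good.

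Since $k>n$, the affine span of $F$ contains a complex line. The projection $T$ of
$F$ along this line has dimension $k-2\geq1$. The slices above the relative
boundary of $T$ lie in $\partial F$, and any other slice $F_t$ meets $\partial F$ in
$bF_t$. By Lemma~\ref{continuity}, a loop that controls $\partial F$ controls $F$.

Thus all the $2n$-cells are good. A box made of several such cells is the union
of two smaller boxes with convex intersection, so by induction $P$ is good.
\end{proof}

\begin{definition}{\rm
A \emph{system of models} consists of a point $c$ with $\norm c\leq\frac12$ and, for
each $v\in\Lambda$ with $\norm v\leq2$, a $\frac1n$-H\"older path
$\mu_v:[0,1]\to\cx^n$ from $c$ to $c+v$ that controls $P$.}
\end{definition}

Following the loop of Lemma~\ref{skeleton} by edge paths in $P$, we obtain a
system with $c=0$ whose paths lie in $Z$. We call it the \emph{first system}.

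\begin{lemma}\label{replace}
For each system of models there is a constant $C$ with the following property.
Let $\gamma:[a,b]\to\cx^n$ be a path, let $\nu\geq2$ be an integer, and put
$\tau=(b-a)/\nu$. Let $r>0$ be such that $\norm{\gamma(s)-\gamma(t)}\leq r$ whenever
$\abs{s-t}\leq\tau$. Then $\gamma$ is dominated by a path $\lambda:[a,b]\to\cx^n$ such
that:
\begin{itemize}
\item $\norm{\lambda-\gamma}\leq Cr$, and
$\norm{\lambda(s)-\lambda(t)}\leq Cr(\abs{s-t}/\tau)^{1/n}$ for $\abs{s-t}\leq\tau$;
\item $\lambda([a+\tau,b-\tau])$ lies in the union of the paths $r(w+\mu_v)$,
$w\in\Lambda$. If $c=0$ and $\gamma(a)=0$, the same holds for $\lambda([a,a+\tau])$,
and similarly at $b$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $t_j=a+j\tau$, and choose $w_j\in\Lambda$ with
$\norm{\gamma(t_j)-rw_j}\leq r/2$. Then $\norm{w_j-w_{j-1}}\leq2$. The convex set
$K_j=r(w_{j-1}+P)$ contains $\gamma([t_{j-1},t_j])$, and is controlled by the path
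\[ \lambda_j=r\left(w_{j-1}+\mu_{w_j-w_{j-1}}\right), \]
which runs from $r(w_{j-1}+c)$ to $r(w_j+c)$. Attach a segment to the beginning of
$\lambda_1$ so that it starts at $\gamma(a)$, and a segment to the end of
$\lambda_\nu$ so that it ends at $\gamma(b)$. If $c=0$ and $\gamma(a)=0$, the first
segment is a point, and similarly for the second.

Let $\lambda$ run through $\lambda_j$ on $[t_{j-1},t_j]$, with an affine change of
parameter, allotting time $\tau/2$ to each of the two segments. By
Observation~\ref{formal}(c), $\lambda$ dominates $\gamma$. The estimates hold
because there are only finitely many models.
\end{proof}

Two consequences will be used. First, every path in $\cx^n$ is a uniform limit
of $\frac1n$-H\"older paths that dominate it. By subdivision, the same is true in
$\m$. Second, suppose that $\norm{\gamma(s)-\gamma(t)}\leq A\abs{s-t}^\theta$, where
$A>0$ and $0<\theta\leq\frac1n$, and take $r=A\tau^\theta$. Considering the cases
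$\abs{s-t}\leq\tau$ and $\abs{s-t}>\tau$ separately, we get
\begin{equation}\label{holder}
\norm{\lambda-\gamma}\leq CA\tau^\theta,\qquad
\norm{\lambda(s)-\lambda(t)}\leq(1+2C)A\abs{s-t}^\theta .
\end{equation}

\subsection{Dominating arcs, Step 2: Paths off the skeleton}

The next lemma is a version for paths of the classical fact that a real
submanifold of codimension at least two is a removable singularity unless it is
a complex hypersurface.

\begin{lemma}\label{removal}
Every path in $\cx^n$ with end points outside $Z$ is dominated by a path in
$\cx^n\setminus Z$.
\end{lemma}
\begin{proof}
Put $W_{-1}=\cx^n$ and $W_k=\cx^n\setminus Z_k$. By transitivity it suffices to show,
for $0\leq k\leq n$, that a path $\gamma$ in $W_{k-1}$ with end points in $W_k$ is
dominated by a path in $W_k$.

We claim that {\em each $x\in W_{k-1}$ has a connected open neighborhood $G$ such
that $G\cap W_k$ is connected and $G$ is controlled by a loop in $W_k$.} If
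$x\in W_k$, apply Lemma~\ref{hilbert} to a small box around $x$.

Otherwise $Z_k$ coincides near $x$ with a real affine $k$-plane $\Pi$. Its
codimension is at least $2$. It is not a complex hyperplane, for that would
require $n=k=2$, where it is excluded by our choice of basis. Hence the direction
of $\Pi$ is annihilated by the imaginary parts of two complex linear forms that
are independent over $\cx$. In suitable complex affine coordinates, therefore,
$x=0$ and $\Pi\subset\{\im z_1=\im z_2=0\}$.

Consider the automorphism
\[ \Phi(\zeta,w,u)=(\zeta,\,w+i\zeta^2,\,u),\qquad
(\zeta,w,u)\in\cx\times\cx\times\cx^{n-2}. \]
Let $Q$ be the square $\{\abs{\re\zeta},\abs{\im\zeta}\leq\rho\}$. Let $T$ be the box
in $(w,u)$-space on which all real and imaginary parts are at most $\rho^2/2$ in
absolute value, and let $t_0=(i\rho^2/4,0)\in T$. Put
\[ C=Q\times T,\qquad S=(\partial Q\times T)\cup(Q\times\{t_0\}). \]
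At a point of $S$ where $\zeta$ is real, we have $\im w+\zeta^2\geq\rho^2/4$. Thus
$\Phi(S)$ misses $\Pi$. For small $\rho$ we also have
$\Phi(C)\cap Z_k=\Phi(C)\cap\Pi$, and so $\Phi(S)\subset W_k$.

The polyhedron $S$ is contractible, so there is a retraction $R:C\to S$. A lift of
$\Phi\circ R$, restricted to $S$, gives a section over $\Phi(S)$. By
Lemma~\ref{continuity}, applied in the coordinates $\Phi^{-1}$, this section
extends over $\Phi(C)$. Lemma~\ref{hilbert} with $g=\Phi\circ R$ and $y=(0,t_0)$ now
gives a loop in $\Phi(S)$ that controls $G=\Phi(\operatorname{int}C)$. The set
$G\cap W_k=G\setminus\Pi$ is connected, and the claim is proved.

Subdivide $\gamma$ so that $\gamma([t_{j-1},t_j])$ lies in such a neighborhood $G_j$
for $1\leq j\leq\nu$. Let $a_0,a_\nu$ be the end points of $\gamma$. For $0<j<\nu$,
choose $a_j\in W_k$ in the component of $G_j\cap G_{j+1}$ containing $\gamma(t_j)$.
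Attaching paths in $G_j\cap W_k$ to the loop that controls $G_j$, we get a path in
$W_k$ from $a_{j-1}$ to $a_j$ that controls $G_j$. We conclude by
Observation~\ref{formal}(c).
\end{proof}

\begin{lemma}\label{second}
There is a system of models whose paths lie in $\cx^n\setminus Z$.
\end{lemma}
\begin{proof}
Let $c$ be the point with all $2n$ coordinates equal to $\frac12$. Attaching
segments in $P$ to the paths of the first system, we get paths from $c$ to $c+v$
that control $P$. By Lemma~\ref{removal} they are dominated by paths that miss
$Z$. By Lemma~\ref{replace} these are dominated in turn by nearby
$\frac1n$-H\"older paths, which still miss $Z$. The last paths control $P$ by
Observation~\ref{formal}(a).
\end{proof}

We call this the \emph{second system}. Since $Z$ is invariant under $\Lambda$, the
paths $r(w+\mu_v)$ lie in $rZ$ for the first system, and miss $rZ$ for the second.

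\subsection{Dominating arcs, Step 3: End of the proof of Theorem~\ref{domination}}

Embed $\m$ as a closed smooth submanifold of a Euclidean space. The paths
$[0,1]\to\m$ that are H\"older continuous of every order $\beta<\frac1n$ form a
complete metrizable space for the topology given by the $\mathcal C^\beta$ norms,
$\beta<\frac1n$. Let $\mathcal D$ be the set of those which dominate $\gamma$. It is
closed by Observation~\ref{formal}(d), and by Lemma~\ref{replace} it contains paths
uniformly as close to $\gamma$ as we wish. The sets
\[ \mathcal D_k=\{\lambda\in\mathcal D\colon\lambda(s)\neq\lambda(t)
\text{ whenever }\abs{s-t}\geq1/k\} \]
are open in $\mathcal D$. We show that they are dense. Baire's theorem then implies
that the arcs are dense in $\mathcal D$, which proves the theorem.

Let $\mathcal N$ be a nonempty open subset of $\mathcal D$. After shrinking
$\mathcal N$, we can choose $0<\rho<\dist(\gamma(0),\gamma(1))$ and an integer $q>6k$
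such that, for every $\lambda\in\mathcal N$:
\begin{itemize}
\item each subset of $\lambda([0,1])$ of diameter less than $\rho$ lies in a
coordinate ball;
\item $\lambda$ maps intervals of length $3/q$ to sets of diameter less than
$\rho/2$.
\end{itemize}
Divide $[0,1]$ into $q$ equal closed intervals. For each such interval $I$, let
$I^+\subset[0,1]$ be a closed interval of length $3/q$ that is a neighborhood of $I$
relative to $[0,1]$. If $s\in I$, $t\in J$ and $\abs{s-t}\geq1/k$, then $I^+$ and
$J^+$ are disjoint. There are finitely many such pairs $(I,J)$, and the condition
$\lambda(I)\cap\lambda(J)=\emptyset$ is open. So it is enough to show that, for one
such pair, any $\lambda\in\mathcal N$ can be approximated in $\mathcal D$ by paths
satisfying this condition.

We may assume that $\lambda(I)$ meets $\lambda(J)$. Then $\lambda(I^+\cup J^+)$ has
diameter less than $\rho$. Hence it lies in a coordinate ball, and $I\cup J$ does
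not contain both $0$ and $1$. Say that $J$ contains neither. If $I$ contains $0$ or
$1$, we translate the coordinates so that $\lambda$ maps that point to the origin.

Let $\beta<\theta<\frac1n$, and let $A>0$ be a $\theta$-H\"older constant for
$\lambda$ on $I^+$ and on $J^+$ in these coordinates. Apply Lemma~\ref{replace} to
$\lambda|_{I^+}$ with the first system, and to $\lambda|_{J^+}$ with the second
system. In both cases use the same large $\nu$, and the same $r=A\tau^\theta$, where
$\tau=3/(q\nu)$. The new pieces stay in the coordinate ball. Leaving $\lambda$
unchanged elsewhere, we get a path $\lambda^{(\nu)}$ that dominates $\lambda$, and so
belongs to $\mathcal D$. For large $\nu$,
\[ \lambda^{(\nu)}(I)\subset rZ,\qquad \lambda^{(\nu)}(J)\cap rZ=\emptyset . \]
By \eqref{holder}, $\lambda^{(\nu)}\to\lambda$ uniformly, with bounded
$\mathcal C^\theta$ norms. Therefore $\lambda^{(\nu)}\to\lambda$ in $\mathcal C^\beta$.
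Every neighborhood of $\lambda$ in $\mathcal D$ contains a $\mathcal C^\beta$-ball for
some $\beta<\frac1n$, so the proof is complete.\hfill$\square$

\subsection{Proof of Theorem~\ref{extension} and Corollary~\ref{consequences}}

Triangulate $\widetilde\m$, and let $\Delta_1,\dots,\Delta_m$ be closed simplices of
top dimension that cover $G$, with $o\in\Delta_1$. Let $c_j$ be a path from $o$ to a
point $x_j\in\Delta_j$, with $c_1$ constant. Let $\ell_j$ be the loop at $x_j$ given
by Lemma~\ref{hilbert} for a homeomorphism from a cube onto $\Delta_j$.

Whenever $\Delta_i$ meets $\Delta_j$, choose $x_{ij}\in\Delta_i\cap\Delta_j$. Let
$\omega_{ij}$ be the loop at $o$ that follows $c_i$, goes to $x_{ij}$ within
$\Delta_i$, goes to $x_j$ within $\Delta_j$, and returns along $c_j$. Since
$\widetilde\m$ is simply connected, $\omega_{ij}$ is the boundary of a continuous map
$g_{ij}$ of a square. Let $\ell_{ij}$ be the loop at $o$ given by
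Lemma~\ref{hilbert} for $g_{ij}$. Finally, let $\omega$ be the concatenation of all
the loops $c_j\ell_jc_j^{-1}$ and $\ell_{ij}$.

Consider a lift of $\omega$ to a spread over $\widetilde\m$, starting at a point
$\xi$. By Lemma~\ref{hilbert}, each of the constituent loops lifts to a loop at
$\xi$. The same lemma gives a section $\sigma_j$ over $\Delta_j$ through the end of
the lift of $c_j$, and a lift of $g_{ij}$. The latter shows that $\omega_{ij}$ lifts
to a loop at $\xi$, so that $\sigma_i(x_{ij})=\sigma_j(x_{ij})$. As
$\Delta_i\cap\Delta_j$ is connected, the $\sigma_j$ fit together to a section over
$G$ through $\xi$.

Let $\gamma$ be $\pi\circ\omega$ followed by a path ending at a point other than
$\pi(o)$. Let $\alpha$ be an arc that dominates $\gamma$, as in
Theorem~\ref{domination}. A lift of $\alpha$ to a locally Stein spread $X$ yields a
lift of $\pi\circ\omega$ with the same initial value, that is, a lift of $\omega$ to
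the pull-back $\pi^*X$. The resulting section of $\pi^*X$ over $G$ is the desired
lift of $\pi|_G$. This proves Theorem~\ref{extension}.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{consequences}]
(a) Take $G=\m$, and use the spreads of germs. The global section obtained has the
given germ at $\alpha(0)$, and therefore all along $\alpha$.

(b) Choose $G$ with $\pi(G)=\m$. A locally Stein open subset of $\m$ containing
$\alpha$ must contain $\pi(G)$. It can therefore be neither Stein nor the complement
of a nonempty hypersurface.

(c) Take for $\m$ the ball of radius $R$, and for $G$ the unit ball. The arc has
Hausdorff dimension at most $n$, so some $x\in G$ is not on it. Evaluating the
extension at $x$ defines a character of the algebra of holomorphic germs along
$\alpha$ which is not evaluation at a point of $\alpha$. This is the failure of
holomorphic convexity in the sense of \cite{hw}.

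(d) Any arc lifts to $\widetilde\m$, and $\pi$ is biholomorphic on a neighborhood of
the lift. This gives one implication. Conversely, given $G$, let $\alpha$ be as in
Theorem~\ref{extension}, and let $(f_1,\dots,f_n)$ be an immersion near $\alpha$.
The $f_j$ continue to $G$, and so does the section of the anticanonical bundle
dual to $df_1\wedge\dots\wedge df_n$. By the identity theorem the pairing of the two
remains equal to $1$. So the continued map is an immersion of $G$.

(e) Apply (a) to $\pr^2\subset\pr^n$. A coordinate neighborhood or a Stein
neighborhood in $\pr^n$ would carry a holomorphic function which is not constant
on the arc. Its restriction to $\pr^2$ would contradict (a).
\end{proof}

\section{Coordinate neighborhoods of sets of zero area}\label{with}

A \emph{coordinate map} near a compact set $E\subset\m$ is a biholomorphic map from
a neighborhood of $E$ onto an open subset of $\cx^n$. This section is devoted to
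the following result.

\begin{theorem}\label{small}
Let $E\subset\m$ be compact with $\hd^2(E)=0$. Then $E$ has a basis of Stein
neighborhoods, and every continuous map $E\to\cx^n$ is a uniform limit on $E$ of
coordinate maps. In particular, $E$ has a coordinate neighborhood.
\end{theorem}

An arc that is H\"older continuous of order $\beta$ has Hausdorff dimension at most
$1/\beta$. So Theorem~\ref{small} and Corollary~\ref{consequences}(e) together give
the statement in the introduction.

We begin with two standard facts about sets of zero area.

\begin{obs}\label{generic}
Let $E$ be a subset of a manifold $Y$ with $\hd^2(E)=0$. Let
$\Phi:Y\times\rl^m\to\rl^k$ be smooth, with each $\Phi(x,\cdot)$ a submersion, and
let $\Sigma\subset\rl^k$ be a countable union of submanifolds of codimension at
least $2$. Then, for almost every $a\in\rl^m$, we have $\Phi(x,a)\notin\Sigma$ for all
$x\in E$.
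\end{obs}
\begin{proof}
By the implicit function theorem, the exceptional values of $a$ are covered by
countably many smooth images of subsets of $E\times\rl^{m-2}$. Moreover
$\hd^m(E\times\rl^{m-2})=0$.
\end{proof}

\begin{obs}\label{local}
Let $E\subset\cx^N$ be compact with $\hd^2(E)=0$.
\begin{enumerate}
\item[(a)] Every continuous function on $E$ is a uniform limit of functions
holomorphic near $E$.
\item[(b)] If $P$ is compact and polynomially convex, then $P\cup E$ has a basis of
Stein neighborhoods.
\item[(c)] If $\hd^1(E)=0$, then $E$ is polynomially convex.
\end{enumerate}
\end{obs}
\begin{proof}
For $N=1$, (a) is the Hartogs--Rosenthal theorem \cite[II.8]{gamelin}. The
coordinate projections of $E$ have zero area, so each $\bar z_j$ can be
approximated, and (a) follows from the Stone--Weierstrass theorem.

For (b), let $x\notin P\cup E$, and choose a polynomial $q$ that vanishes at $x$ and
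has no zero on $P$. By Observation~\ref{generic}, for almost every small $a$ the
polynomial $q(z)+\sum a_j(z_j-x_j)$ has no zero on $P\cup E$. So $P\cup E$ is
rationally convex, and rational polyhedra give the required basis.

For (c), let $x\notin E$. In the same way we find a linear form $\ell$ with
$\ell(x)\notin\ell(E)$. Since $\ell(E)$ has zero length, its complement in $\cx$ is
connected, and Runge's theorem applies.
\end{proof}

\subsection{Sets of zero area, Step 1: Stein neighborhoods}

\begin{prop}\label{stein}
A compact set $E\subset\m$ with $\hd^2(E)=0$ has a basis of Stein neighborhoods.
\end{prop}
\begin{proof}
In this proof, a \emph{ball} is a Euclidean ball that is relatively compact in a
coordinate ball.

Cover $E$ by finitely many balls $D_j$, and let $D_j^+\Supset D_j$ be concentric
balls. By Observation~\ref{local}(a) there is a strictly plurisubharmonic function
$u_j=\re f_j+\epsilon\abs z^2$ near $E\cap\overline{D_j^+}$, with $u_j>1$ on
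$E\cap\overline{D_j}$ and $u_j<0$ on $E\cap\partial D_j^+$. Then
$u(x)=\max\{u_j(x)\colon x\in D_j^+\}$ is continuous and strictly plurisubharmonic on
a neighborhood $U_0$ of $E$. We may take $U_0$ as small as we please, and we look
for a Stein neighborh
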